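\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{framed}
\usepackage{fullpage}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\NP}{\mathsf{NP}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\title{A short proof of the hardness of finding solution-free sets of integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\LL$ be a fixed equation $a_1x_1+\dots+a_\ell x_\ell=by$, where $\ell\geq 2$ and the coefficients are positive integers. Meeks and Treglown proved that it is $\NP$-complete to decide whether a set of integers has a subset of a given size with no non-trivial solution to $\LL$. We give a short proof that needs neither hypergraphs nor a case analysis. For every $\ell$, it uses just one integer for each vertex and one for each edge of a graph. We also give short proofs of the extension to all homogeneous equations, due to Edwards and Noble, and of the hardness of the parameterised counting problem.
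\end{abstract}

\maketitle

\section{Introduction}

Sum-free sets and progression-free sets are defined by forbidding the equations $x_1+x_2=y$ and $x_1+x_2=2y$. Both equations belong to the family
\begin{equation}\label{eq:L}
a_1x_1+\dots+a_\ell x_\ell=by,\qquad \ell\geq 2,\quad a_1,\dots,a_\ell,b\in\mathbb N,
\end{equation}
where $\mathbb N=\{1,2,\dots\}$. Meeks and Treglown~\cite[Theorems 4 and 5]{MT} showed that, for each equation in this family, it is $\NP$-complete to decide whether a given set of positive integers has a solution-free subset of a given size.

In this paper we give a simpler proof of their theorem (see Section~\ref{sec:decision}). The only hardness result it uses is that of \textsc{Vertex Cover}. The rest of the paper is not needed for this proof: there we treat arbitrary homogeneous equations (see Section~\ref{sec:general}) and the problem of counting solution-free subsets (see Section~\ref{sec:counting}).

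The proof rests on two observations. First, the entries of a solution need not be distinct, so three numbers are enough to represent an edge and its ends, however many variables there are. Secondly, suppose we begin by cancelling every $x_j$ that equals $y$. Then the set of non-zero digit positions of $y$ is a union of non-empty \emph{proper} subsets. In our construction this set has at most two elements, so there is only one way for this to happen.

We fix terminology in Section~\ref{sec:background} and describe the earlier proofs in Section~\ref{sec:complexity}.

\subsection{Background on solution-free sets}\label{sec:background}

Let $\LL$ be an equation $c_1z_1+\dots+c_mz_m=0$ with non-zero integer coefficients. As in~\cite{MT,Ruzsa}, a solution is \emph{trivial} if the variables can be split into classes so that, within each class, the values agree and the coefficients sum to zero. A set of integers is \emph{$\LL$-free} if every solution with entries in the set is trivial. Subsets of $\LL$-free sets are clearly $\LL$-free.

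For the equation \eqref{eq:L}, a solution in positive integers is trivial if and only if all its entries are equal. Indeed, a class whose coefficients sum to zero must contain $y$, so there can be only one class. Conversely, if all entries are equal and positive then $a_1+\dots+a_\ell=b$.

\subsection{Computational complexity}\label{sec:complexity}

The equation is always fixed, and input integers are written in binary. We can therefore test whether a set is $\LL$-free in polynomial time, by trying every tuple of its elements. We write $[n]:=\{1,\dots,n\}$.

We know of two earlier proofs of the theorem. Meeks and Treglown~\cite{MT} reduce from \textsc{Hitting Set} in $\ell$-uniform hypergraphs, encoding vertices and hyperedges by digits in a large base. They rule out unwanted solutions by cases: $y$ encodes either a vertex or a hyperedge, and in the latter event all, some or none of the $x_j$ encode hyperedges. Edwards and Noble~\cite{EN} prove a more general result, covering all homogeneous equations in at least three variables and also inhomogeneous ones, with integers of polynomial size. They work with graphs, but attach $\ell-1$ numbers to each edge for the equation \eqref{eq:L}. They choose these numbers greedily, after separate case analyses for $\ell=2$ and $\ell\geq 3$.

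We keep the digit encoding of~\cite{MT}; when $\ell=2$ our set is theirs, apart from the choice of base. The cancellation above also appears in the last of their cases. Our point is that performing it first, with two-digit edge numbers, removes the cases altogether. Identifying variables to obtain a three-variable equation is a familiar step in extremal problems (see, e.g.,~\cite{HT}). It does not by itself reduce the theorem to $\ell=2$, since a set that avoids the shorter equation may fail to avoid the longer one. Finally, the scheme of one element per vertex and one per edge was used for points in general position by Froese, Kanj, Nichterlein and Niedermeier~\cite{FKNN}.

\section{The decision problem}\label{sec:decision}

The problem studied in~\cite{MT} is the following.

\begin{framed}
\noindent $\LL$-\textsc{Free Subset}\newline
\textit{Input:} A finite set $A$ of integers and a positive integer $k$.\newline
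\textit{Question:} Is some $k$-element subset of $A$ $\LL$-free?
\end{framed}

\subsection{The construction}

\begin{lemma}\label{lem:main}
Fix an equation $\LL$ of the form \eqref{eq:L}. Given a graph $G=(V,E)$, we can compute in polynomial time a set $A$ of distinct positive integers $p_v$ $(v\in V)$ and $p_{uv}$ $(uv\in E)$ such that a subset of $A$ is $\LL$-free if and only if it contains none of the triples
\[
T_{uv}:=\{p_u,p_v,p_{uv}\},\qquad uv\in E.
\]
\end{lemma}

\begin{proof}
Let $V=[n]$. Put $c:=a_2+\dots+a_\ell$, $s:=a_1+c+b$ and $d:=s^2$, and define
\[
p_v:=b\,d^v,\qquad p_{uv}:=a_1d^u+c\,d^v\quad(u<v).
\]
These numbers have $\mathcal O(n)$ bits. Write $\supp(x)$ for the set of positions of the non-zero digits of $x$ in base $d$. Then $\supp(p_v)=\{v\}$ and $\supp(p_{uv})=\{u,v\}$, so the numbers are distinct and each is determined by its support. The triple $T_{uv}$ contains the non-trivial solution $(p_u,p_v,\dots,p_v,p_{uv})$.

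Conversely, let $(x_1,\dots,x_\ell,y)$ be a non-trivial solution in $A$, so that $J:=\{j:x_j\neq y\}$ is non-empty. Cancelling the terms with $x_j=y$ gives
\[
\sum_{j\in J}a_jx_j=b'y
\]
for an integer $b'\leq b$, and $b'\geq 1$ because the left side is positive. All digits of elements of $A$ are less than $s$, and on each side the coefficients total less than $s$. Hence no carries occur, and
\[
\supp(y)=\bigcup_{j\in J}\supp(x_j).
\]
Since $x_j\neq y$ for $j\in J$, this expresses $\supp(y)$ as a union of non-empty proper subsets. As $|\supp(y)|\leq 2$, the union must be $\{u,v\}=\{u\}\cup\{v\}$. Thus $y=p_{uv}$, and both $p_u$ and $p_v$ occur among the $x_j$.
\end{proof}

\subsection{Proof of $\NP$-completeness}

We reduce from the following $\NP$-complete problem~\cite{Karp}.

\begin{framed}
\noindent \textsc{Vertex Cover}\newline
\textit{Input:} A graph $G=(V,E)$ and an integer $t$ with $0\leq t<|V|$.\newline
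\textit{Question:} Is there a set of at most $t$ vertices that meets every edge?
\end{framed}

\begin{thm}[Meeks and Treglown~\cite{MT}]\label{thm:main}
For every fixed equation $\LL$ of the form \eqref{eq:L}, $\LL$-\textsc{Free Subset} is $\NP$-complete, even for inputs with $A\subseteq\mathbb N$.
\end{thm}

\begin{proof}
The problem is in $\NP$, since $\LL$-freeness can be tested in polynomial time. Given $(G,t)$, take $A$ from Lemma~\ref{lem:main} and set $k:=|A|-t$. Passing to complements, $(A,k)$ is a yes-instance if and only if some $X\subseteq A$ with $|X|\leq t$ meets every triple. A vertex cover of size at most $t$ gives such an $X$. Conversely, given $X$, replace each $p_{uv}\in X$ by $p_u$. The new set still meets every triple, because $p_{uv}$ lies only in $T_{uv}$. It therefore encodes a vertex cover of size at most $t$.
\end{proof}

\section{General homogeneous equations}\label{sec:general}

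Lemma~\ref{lem:main} relies on $y$ being alone on its side of the equation. For other equations, such as $x+y=z+w$, we use the edge gadget and the greedy choice of numbers from~\cite[Lemma 3.2]{EN}. We replace the case analysis given there by a single inequality. To do so we use Poljak's result~\cite{Poljak} that \textsc{Vertex Cover} remains $\NP$-complete for triangle-free graphs.

\begin{thm}[Edwards and Noble {\cite[Theorem 3.5]{EN}}]\label{thm:general}
Let $\LL$ be a fixed equation $c_1z_1+\dots+c_mz_m=0$ with $m\geq 3$ and non-zero integer coefficients. Then $\LL$-\textsc{Free Subset} is $\NP$-complete, even if the elements of $A$ are bounded in absolute value by a polynomial in $|A|$. If the coefficients take both signs, we may also require $A\subseteq\mathbb N$.
\end{thm}

\begin{proof}
Let $G=(V,E)$ be triangle-free. Give each edge $e$ a list $e_1,\dots,e_{m-1}$, made up of its two ends and $m-3$ new points used by no other edge. Let $W$ consist of $V$ and all the new points. Put $s:=\sum_i|c_i|$, $h:=s^2$ and $M:=h(2|W|+1)^h$. Choose integers $g_w\in[sM,sM+M]$, for $w\in W$, such that
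\begin{equation}\label{eq:generic}
\sum_{w}\lambda_wg_w\neq 0\quad\text{for all }\lambda\in\mathbb Z^W\text{ with }0<\sum_w|\lambda_w|\leq h.
\end{equation}
They can be chosen one at a time, in polynomial time. Indeed, a value is forbidden only if, for some $i\in[h]$, multiplying it by $i$ gives a signed sum of at most $h$ earlier choices, and there are at most $M$ such values.

Let $A$ consist of the numbers
\[
p_w:=-c_mg_w\quad(w\in W),\qquad p_e:=\sum_{j<m}c_jg_{e_j}\quad(e\in E).
\]
They are polynomially bounded in $|A|$, and distinct by \eqref{eq:generic}. If the coefficients take both signs, we may negate and reorder them at the outset so that $\sum_ic_i\geq0$ and $c_m<0$. Then $p_w>0$. Also $\sum_{j<m}c_j\geq1$, so $p_e\geq sM-M\sum_{j<m}|c_j|>0$.

For each edge $e$, the tuple $(p_{e_1},\dots,p_{e_{m-1}},p_e)$ is a solution with distinct entries, and so is non-trivial. Let $T_e$ be its set of entries. We claim that every non-trivial solution in $A$ contains some $T_e$.

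Given such a solution, collect equal terms, and let $S$ be the set of entries whose total coefficient is non-zero. Then $1\leq|S|\leq m$. Now expand the equation in terms of the $g_w$. By \eqref{eq:generic}, each $g_w$ has total coefficient zero, so no $g_w$ appears in the definition of exactly one member of $S$. In particular, $F:=\{e\in E:p_e\in S\}$ is non-empty. Moreover, $S$ contains $p_w$ whenever $w$ is a new point of an edge in $F$, or a vertex lying in exactly one edge of $F$. If there are $L$ such vertices, then
\[
(m-2)|F|+L\leq |S|\leq m.
\]
Hence $|F|\leq3$. As $G$ is triangle-free, $F$ is a forest, and so $L\geq2$. The inequality now forces $F=\{e\}$ for some edge $e$, and then $T_e\subseteq S$, as claimed.

Apart from the two numbers representing the ends of $e$, the members of $T_e$ lie in no other $T_{e'}$. The proof of Theorem~\ref{thm:main} therefore applies, with the sets $T_e$ in place of the triples.
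\end{proof}

\section{Counting solution-free subsets}\label{sec:counting}

For $\ell=2$, Meeks and Treglown~\cite[Section 7.3]{MT} showed that counting the $\LL$-free subsets of size $k$ is \#W[1]-hard with parameter $k$. Lemma~\ref{lem:main} extends this to every $\ell$. We use their colour classes and their inclusion--exclusion step, but expand a product where they pad the set and interpolate a polynomial. We reduce from counting $r$-cliques in a graph, which is \#W[1]-hard with parameter $r$ by a theorem of Flum and Grohe~\cite{FG}.

\begin{thm}
For every fixed equation $\LL$ of the form \eqref{eq:L}, counting the $\LL$-free $k$-element subsets of a given set $A\subseteq\mathbb N$ is \#W[1]-hard with parameter $k$, under fpt Turing reductions.
\end{thm}

\begin{proof}
Let $H$ be a graph with at least one edge, and let $r\geq2$. Define $G$ on $V(H)\times[r]$ by joining $(u,i)$ to $(v,j)$ whenever $uv\in E(H)$ and $i\neq j$, and apply Lemma~\ref{lem:main} to $G$. Let $A_i$ be the set of numbers representing the vertices in $V(H)\times\{i\}$. Let $A_{ij}$ be the set of numbers representing the $q:=2|E(H)|$ edges between $V(H)\times\{i\}$ and $V(H)\times\{j\}$.

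For a set $P$ of pairs from $[r]$, let $N_P$ count the $\LL$-free sets formed by taking one element from each $A_i$ and one from each $A_{ij}$ with $ij\in P$. These are the $\LL$-free subsets of size $k=r+|P|$, in the union of these $k$ classes, that meet every class. So inclusion--exclusion over the classes computes $N_P$ from $2^k$ oracle calls, each with parameter $k\leq r+\binom r2$.

For $U=(u_1,\dots,u_r)\in V(H)^r$, let $\chi_{ij}(U)$ be $1$ if $u_iu_j\in E(H)$ and $0$ otherwise. Once the elements of $A_1,\dots,A_r$ are chosen according to $U$, exactly $\chi_{ij}(U)$ elements of $A_{ij}$ would complete a triple. Hence $N_P=\sum_U\prod_{ij\in P}(q-\chi_{ij}(U))$. Writing $\chi_{ij}=q-(q-\chi_{ij})$ and expanding, we obtain
\[
\sum_U\prod_{i<j}\chi_{ij}(U)=\sum_P(-1)^{|P|}q^{\binom r2-|P|}N_P.
\]
The left side is $r!$ times the number of $r$-cliques in $H$. The right side can be evaluated in polynomial time per oracle call, and the number of calls is bounded by a function of $r$.
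\end{proof}

\section{Conclusions and open problems}

For every equation of the form \eqref{eq:L}, a graph can be encoded by $|V|+|E|$ integers so that the only obstructions to being solution-free are the triples formed by an edge and its ends. This gives the hardness of both the decision problem and the counting problem. We have not considered inhomogeneous equations, for which we refer to~\cite{EN}.

The sets constructed here are sparse, even in Theorem~\ref{thm:general}. We do not know for which equations $\LL$ there is a constant $C$ such that $\LL$-\textsc{Free Subset} remains $\NP$-complete on sets $A\subseteq\mathbb N$ with $\max(A)\leq C|A|$.

\end{document}
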